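# Monotone periodic orbits and sharp entropy bounds for shear homeomorphisms of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsky and Wajnryb proved that, for a torus homeomorphism isotopic to a Dehn twist, a *simple pair* of periodic orbits forces all simple orbits and simple pairs with intermediate rotation numbers. We show that any two periodic orbits with different rotation numbers do so, which answers two questions of theirs. Moreover, one can choose a single orbit for each rational rotation number so that all finite subfamilies are monotone. We also obtain the optimal entropy bound associated with a Farey interval.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ have coordinates $(s,\theta)$, and let $D(s,\theta)=(s,\theta+s)$. A *shear homeomorphism* is a homeomorphism $f$ isotopic to $D^k$ with $k\ne0$. Fix a lift $\hat f$ to $\mathbb A=\mathbb R\times\mathbb R/\mathbb Z$. It commutes with $T(s,\theta)=(s+1,\theta)$. The *rotation interval* is the set of limits of $(s(\hat f^{n_i}z_i)-s(z_i))/n_i$ with $n_i\to\infty$.

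A periodic orbit has *rotation number* $q/p$ if its lifted points satisfy $\hat f^pz=T^qz$. It is *primitive* if this holds with $\gcd(p,q)=1$. Let $R(\hat f)$ be the set of rotation numbers of primitive orbits. Two fractions $q/p$ and $q'/p'$ are *Farey neighbours* if $|pq'-qp'|=1$.

### Previous results

Doeff [D] and Addas-Zanata [AZ] proved that $R(\hat f)$ contains every rational in the interior of the rotation interval. This gives no information on the braid types of the orbits.

For $|k|=1$, Pinsky and Wajnryb [PW] introduced two special braid types.

* An orbit is *simple* if some system of vertical loops, invariant up to isotopy rel the orbit, cuts the torus into annuli containing one point each [PW, Lemma 2.3].
* Simple orbits $X,Y$ form a *simple pair* if a horizontal loop and a system of vertical loops cut the torus into rectangles, each containing one point of $X$ and at most one of $Y$, and $f$ acts as follows up to isotopy. Every vertical loop but one, $l$, goes to a vertical loop. The image $f(l)$ is a vertical loop plus a small loop around a point of $Y$ in an adjacent rectangle. The horizontal loop goes to itself twisted once along $f(l)$ [PW, Definition 3.1].

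Their main theorem says that a simple pair with rotation numbers $r<r'$ forces a simple orbit for every rational in $[r,r']$, and a simple pair for all Farey neighbours in $[r,r']$. They ask whether two arbitrary orbits with different rotation numbers force simple orbits with all intermediate rotation numbers, and whether they force any simple pair.

Pinsky [Pi] recently identified simple pairs with the monodromies of the Whitehead link complement. The forcing theorem stated there still assumes a simple pair. In the identity isotopy class, individual monotone orbits were found by Boyland [B1] on the annulus and by Parwani [Pa] on the torus.

### New results

An *abscissa* is a function $\sigma=s\circ\hat H:\mathbb A\to\mathbb R$, where $\hat H$ lifts a torus homeomorphism isotopic to the identity. A *ruling* for $\hat f$ is a path of abscissae $\sigma_t=s\circ\hat H_t$, with $\hat H_t$ continuous in $t\in\mathbb R$, such that $\sigma_{t+1}=\sigma_t\circ\hat f$.

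A *family* is a finite union $P$ of primitive orbits with distinct rotation numbers, and a *pair* is a family of two orbits. Write $\hat P\subset\mathbb A$ for the preimage of $P$.

**Definition.** A family $P$ is *monotone* if, for some ruling, any two distinct points $z,z'\in\hat P$ satisfy $\sigma_t(z)=\sigma_t(z')$ for at most one $t\in\mathbb R$.

This is a topological version of Aubry's crossing property for minimizing orbits of twist maps.

**Theorem A.** *For every shear homeomorphism one can choose, for each $r\in R(\hat f)$, a primitive orbit $O_r$ of rotation number $r$, so that every finite union of these orbits is monotone.*

**Corollary B.** *If $|k|=1$, then every $O_r$ is simple, and $O_r,O_{r'}$ form a simple pair whenever $r,r'$ are Farey neighbours.*

*In particular, any two periodic orbits with rotation numbers $r<r'$ force a simple orbit for every rational in $(r,r')$ and a simple pair for all Farey neighbours in $(r,r')$. If the two orbits are primitive, this holds for $[r,r']$.*

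This answers both questions affirmatively. The theorem of [PW] is the special case in which the given orbits already form a simple pair. The set $R(\hat f)$ cannot be enlarged, because simple orbits are primitive.

The class of $f$ rel a pair is always pseudo-Anosov (Lemma 1). We call its dilatation the *dilatation of the pair*.

**Theorem C.** *Let $q/p$ and $q'/p'$ be Farey neighbours, and let $\lambda_*$ be the unique root greater than $1$ of*
$$(1-\lambda^{-p})(1-\lambda^{-p'})(1+\lambda^{p+p'})=2|k|.$$
*Every pair with these rotation numbers has dilatation at least $\lambda_*$, with equality exactly when it is monotone. Hence, if both numbers lie in $R(\hat f)$, then $h_{\rm top}(f)\ge\log\lambda_*$. This bound is attained by a map whose rotation interval has these two endpoints.*

For example, when $|k|=1$, two fixed points with different rotation numbers force entropy at least $\log 2.2966\ldots$, and the constant is optimal. Theorem C is an analogue, for Farey intervals, of the optimal bounds for circle maps in [ALMM].

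The proof starts by descending in the forcing order, an idea from [B1] and [Pa]. We determine the structure of the terminal pair using two tori supplied by the Thurston norm; for the Whitehead link these tori appear in [Pi]. We then find the intermediate orbits using circle maps, and identify their braid by sliding along stable leaves, as in [BW].

## 2. Preliminaries

The group $\Gamma=\mathbb Z^2$ acts on $\mathbb A$ by $(m,n)z=T^m\hat f^{-n}z$. A lifted primitive orbit of rotation number $q/p$ is one $\Gamma$-orbit, with stabilizer $\mathbb Z(q,p)$.

The mapping torus is $M=(\mathbb A\times\mathbb R)/\Gamma$, where $(m,n)$ adds $n$ to the last coordinate $t$. The lifts to $\mathbb R^2$ of elements of $\Gamma$ form the group $\pi_1M$. The vertical unit translation $V$ is central in it, and
$$[\tilde w,\tilde w']=V^{\pm k\det(w,w')}\qquad(w,w'\in\Gamma).\tag{1}$$
Thus $\pi_1M$ is nilpotent and $H^1(M;\mathbb Z)=\operatorname{Hom}(\Gamma,\mathbb Z)$. A ruling makes $M$ a circle bundle over $\mathbb B=\mathbb R^2/\Gamma$, by $(z,t)\mapsto(\sigma_t(z),t)$. Its Euler number depends only on $k$.

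A family suspends to a closed braid in $M$. Two families, possibly for different maps, have the same *type* if their braids correspond under an orientation-preserving homeomorphism of mapping tori that has a $\Gamma$-equivariant lift preserving $t$. This is the usual relation of conjugacy up to isotopy rel the orbits, respecting rotation numbers. Monotonicity depends only on the type. An isotopy through closed braids preserves the type, since it extends to an ambient isotopy preserving $t$.

We use the following known facts.

**(F1) Fixed points** [AZ, Lemma 2]; see also [ATG, §3.1]. If a lift to $\mathbb A$ of a shear homeomorphism has no fixed point, then some essential simple closed curve is disjoint from its image. Consequently, $0$ is not interior to its rotation interval. We apply this to $\hat f^pT^{-q}$.

**(F2) Isotopy stability** [AF, H, B2]; see also [PW, §4]. Let $f$ be isotopic rel $P$ to a pseudo-Anosov map $\phi$ of dilatation $\lambda$, with 1-prongs allowed only in $P$. Then $h_{\rm top}(f)\ge h_{\rm top}(\phi)=\log\lambda$. The map $\phi$ has finitely many orbits of each period, and the type of every family of $\phi$ occurs for $f$.

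**(F3) Laminations** [CB, FLP]. Give $\mathbb T^2\setminus P$ a finite-area hyperbolic metric. The class of $\phi$ has a representative $\psi$ preserving the stable geodesic lamination $\Lambda$. This lamination is compact, minimal and filling, with no closed or isolated leaves. Its transverse measure has full support and no atoms, and $\psi$ multiplies the measure of transversals by $\lambda$. A leaf invariant under a nonzero power of $\psi$ contains a fixed point of that power.

Geodesics minimize transverse measure in their homotopy classes. Two isotopic multicurves crossing $\Lambda$ without bigons are related by a *leafwise isotopy*, that is, an ambient isotopy preserving each leaf.

Finally, $\kappa\psi=\phi\kappa$ for a collapsing map $\kappa$ homotopic to the identity. It has cellular point preimages and is a uniform limit of homeomorphisms.

It follows that *the type of every family $Z$ of $\psi$ occurs for $\phi$.* Indeed, $\kappa$ preserves rotation numbers, so primitivity makes it injective on $Z$. Approximate $\kappa$ by a homeomorphism $h$ agreeing with it on $Z$. Outside small discs around the sets $\kappa^{-1}(\kappa z)$, $z\in Z$, both $h\psi$ and $\phi h$ are close to $\phi\kappa$, which stays away from $\kappa Z$. So they are homotopic as maps of punctured surfaces, and hence isotopic rel $Z$.

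**(F4) Fibred faces** [T, Fr]; see [LMT, Theorem 3.13] for manifolds with boundary. The exterior $M_0$ of the suspension of $P$ is irreducible and atoroidal, and its Thurston seminorm is a norm. The classes that are nonnegative on all closed orbits of the suspension flow of $\phi$ form the closed cone over a face of the norm ball. The class $[dt]$ is interior to this cone, and every integral interior class is represented by a fibration. A connected incompressible surface homologous to a connected fibre of a fibred 3-manifold is isotopic to that fibre.

An abscissa is *adapted* to a system of disjoint vertical curves if each lifted curve is one of its level circles. Any two adapted abscissae are joined by a path of adapted abscissae. This holds because an annulus homeomorphism preserving each boundary circle is isotopic, rel boundary, to one preserving the level circles.

## 3. Minimal pairs

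**Lemma 1.** *For a family $P$, either the class of $f$ rel $P$ is pseudo-Anosov, or $P$ is a single monotone orbit.*

*Proof.* The class has infinite order, since $k\neq0$. Suppose it is reducible, and isotope $f$ to preserve a reducing system.

Suppose a reducing curve bounds a disc in $\mathbb T^2$, and let $\Delta\subset\mathbb A$ be a lift of the disc. The $\Gamma$-translates of $\Delta$ are equal or disjoint. Its stabilizer contains no nontrivial power of $T$, so it is cyclic. By primitivity, it equals the stabilizer of each marked point in $\Delta$. Two such points therefore have the same rotation number. They differ by an element of $\Gamma$ stabilizing $\Delta$, so they coincide. This is impossible for a reducing curve.

So the reducing curves are essential in $\mathbb T^2$, and hence vertical. If there are $n$ of them and $\hat f$ shifts their lifts by $j$ places, all rotation numbers equal $j/n$. Thus $P$ is a single orbit whose period divides $n$, and each complementary annulus contains exactly one of its points. Take an adapted $\sigma_0$ and join it to $\sigma_0\circ\hat f$ through adapted abscissae. This ruling shows that $P$ is monotone. ∎

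The next lemma is a version of the known principle that entropy decreases strictly along the forcing order; compare [B2].

**Lemma 2.** *Let $\phi$ be pseudo-Anosov rel $P$, with dilatation $\lambda$. If a pair $Q$ of $\phi$ omits some 1-prong $x$, then its dilatation satisfies $\lambda_Q<\lambda$.*

*Proof.* Take a flat box $[-\delta,\delta]^2/\pm$ about $x$, disjoint from $Q$ and from the other singularities, with the unstable direction horizontal. A crossing $[-\delta,\delta]\times\{u\}$ is homotopic in the box, rel endpoints, to a stable segment, because $(-\delta,u)\sim(\delta,-u)$. By minimality of the unstable foliation, there is an $L$ such that every nonsingular unstable segment of length $L$ contains a crossing.

Represent an essential simple closed curve $c$ in $\mathbb T^2\setminus Q$, up to homotopy, by finitely many nonsingular stable and unstable segments. Let $U$ be their total unstable length. For large $n$, the image under $\phi^n$ contains at least $\lambda^nU/2L$ disjoint crossings. Replace them by stable segments and apply $\phi^{-n}$. The new representative of $c$ has unstable length at most $(1-\delta/L)U$.

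Repeating this makes $U$ arbitrarily small. Hence $\phi^nc$ has representatives of flat length $o(\lambda^n)$. Therefore $i(\phi^nc,c')=o(\lambda^n)$ for any fixed essential simple closed curve $c'$ in $\mathbb T^2\setminus Q$. But $\lambda_Q^{-n}i(\phi^nc,c')$ has a positive limit [FLP, Exposé 12]. ∎

Call a pair *minimal* if its pseudo-Anosov representative has no pair with the same rotation numbers and smaller dilatation.

**Lemma 3.** *If $f$ has a pair, then it has a minimal pair with the same rotation numbers and no larger dilatation.*

*Proof.* The pseudo-Anosov representative of the given pair has finitely many pairs with those rotation numbers. Choose one of least dilatation. By (F2), it is minimal and its type occurs for $f$. ∎

From here through Proposition 9, $P=X\cup Y$ is a minimal pair, with pseudo-Anosov representative $\phi$ of dilatation $\lambda$. Its rotation numbers are $r=q/p<r'=q'/p'$. Put
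$$v=(q,p),\qquad v'=(q',p'),\qquad d=pq'-qp'>0.$$
We do not assume $d=1$. We also write $X,Y$ for the suspended knots in $M$.

**Lemma 4.** *The rotation interval of $\hat\phi$ is $[r,r']$, and $X,Y$ are its only primitive orbits with rotation numbers $r,r'$. There is a torus $\Sigma_X\subset M$ that misses $X$ and crosses $Y$ exactly $d$ times, always in the same direction. There is a torus $\Sigma_Y$ with the roles of $X$ and $Y$ exchanged.*

*Proof.* The map $\phi$ has a 1-prong. Otherwise the Euler–Poincaré formula would make it Anosov, which is impossible in its isotopy class. By symmetry, assume that $X$ is 1-pronged. By Lemma 2 and minimality, $X$ is the only primitive orbit of rotation number $r$.

Thus $g=\hat\phi^pT^{-q}$ fixes only $\hat X$. Near a point of $\hat X$ it has the form $(u_1,u_2)\mapsto(\lambda^pu_1,\lambda^{-p}u_2)$ on $\mathbb R^2/\pm$. In the chart $(u_1^2-u_2^2,\,2u_1u_2)$, it strictly increases the first coordinate except at the origin. Composing with a small $T$-equivariant push in that direction removes all fixed points.

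The push can avoid any two other given periodic orbits. By (F1), no periodic orbit of $\phi$ has rotation number less than $r$. By (F1) again, $r$ is the left endpoint of the rotation interval.

Consider the class $\xi(m,n)=pm-qn$. It satisfies $\xi(X)=0$ and $\xi(Y)=d$, and it is nonnegative on closed orbits. By (F4), $j\xi+[dt]$ is a fibred class of $M_0$ for each $j\geq1$. It vanishes on meridians, so the fibration extends over $M$. The closed fibres are unions of tori, because $M$ is aspherical and $\pi_1M$ is nilpotent. Counting punctures gives
$$\|j\xi+[dt]\|=jd+p+p'.$$
Letting $j\to\infty$ gives $\|\xi\|=d$.

Choose a norm-minimizing surface for $\xi$ with no sphere or disc components, and with coherently oriented boundary on each boundary torus. Its boundary consists of $d$ meridians of $Y$. Capping them gives a closed surface of Euler characteristic $0$ that misses $X$ and crosses $Y$ positively.

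A component that meets $Y$ is homologically nontrivial in $M$, so it is not a sphere. Thus all components are tori. Let $\Sigma_X$ be one that meets $Y$. Its dual class is primitive, zero on $X$ and positive on $Y$, so it equals $\xi$. This is the required torus.

If $Y$ were not 1-pronged, $\phi$ would be pseudo-Anosov rel $X$ alone. The nonseparating torus $\Sigma_X\subset M\setminus X$ would then contradict (F4). So $Y$ is 1-pronged, and the same arguments apply to it. ∎

## 4. A grid of curves

By a *grid* we mean a $\Gamma$-equivariant collection of straight lines $\ell_z$, $z\in\hat P$, in the $(s,t)$-plane, with direction $v$ for $z\in\hat X$ and $v'$ for $z\in\hat Y$. It divides the plane into vertices, edges and open faces.

**Lemma 5.** *There are a grid and a $\Gamma$-equivariant assignment $F\mapsto\gamma_F$ from faces to isotopy classes of simple closed curves in $\mathbb A\setminus\hat P$, essential in $\mathbb A$, with the following property.*

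*Along any horizontal line missing the vertices, the curves of the successive faces are disjoint and occur in the same order. If two successive faces are separated by $\ell_z$, then the annulus between their curves contains exactly one marked point, namely $z$.*

*Proof.* The tori $\Sigma_X,\Sigma_Y$ are nonseparating in the irreducible manifold $M$, hence incompressible. Every primitive class in $H^1(M;\mathbb Z)$ comes from a torus fibration $M\to\mathbb B\to S^1$. So cutting $M$ along $\Sigma_X$ gives $\mathbb T^2\times[0,1]$.

Make the two tori transverse. An essential intersection circle represents $V^{\pm1}$, since the dual classes of both tori vanish on it.

Suppose there is an inessential intersection circle, or an annulus of $\Sigma_Y$ that is boundary-parallel in $\mathbb T^2\times[0,1]$. An innermost choice gives a ball or solid torus bounded by one connected piece of each torus. The knot $X$ can cross its boundary only in $\Sigma_Y$, and only in one direction, so it does not cross at all. The same holds for $Y$. Neither knot lies inside, since loops in this region have trivial image in $\Gamma$. We can therefore reduce the intersection by an isotopy missing $X\cup Y$.

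When this process ends, $\Sigma_Y$ cuts $\mathbb T^2\times[0,1]$ along spanning annuli. Hence $M$ is a circle bundle, with fibre class $V$, in which the two tori lie over two coherently crossing simple closed curves. Identify the base with $\mathbb B$, compatibly with $\Gamma$, so that these curves are straight. They cut $\mathbb B$ into $d$ parallelograms.

The projection of $X$ misses one curve and crosses the other $d$ times in the same direction. It therefore passes once through each parallelogram, between opposite sides. The projection of $Y$ does the same with the other two sides. In each parallelogram, shrink the complement of a thin boundary collar into a small disc. In this way we arrange that $X$ and $Y$ project onto straight closed curves, except inside arbitrarily small discs about their crossings. The lifts of these straight curves form the grid.

A fibre over a face $F$, away from the small discs, is a loop in $(\mathbb A\setminus\hat P)\times\mathbb R$. Let $\gamma_F$ be the homotopy class of its projection to $\mathbb A\setminus\hat P$. This is well defined and equivariant.

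Now take a horizontal line missing the vertices. We can move it off the small discs without changing the faces it meets. The torus above it is dual to $[dt]$ and meets $X\cup Y$ in $p+p'$ points. Its intersection with $M_0$ is thus norm-minimizing, hence incompressible, hence isotopic to the original fibre.

The lifted isotopy carries the cylinder above the line, $T$-equivariantly, onto some $\mathbb A\times\{t\}$. It preserves each $\{z\}\times\mathbb R$ with $z\in\hat P$. The stated property follows. ∎

## 5. The stable lamination on the grid

Let $\Gamma$ now act through $\hat\psi$, and write $\Lambda$ also for its lifts. Realize the curves $\gamma_F$ as geodesics, and let $c_F>0$ be their transverse measures. Then
$$c_{F+(m,n)}=\lambda^{-n}c_F.\tag{2}$$

At a vertex $\ell_x\cap\ell_y$, with $x\in\hat X$ and $y\in\hat Y$, name the four faces $S,W,E,N$ by compass direction, with time increasing northward. The left-to-right orders in $\mathbb A$ before and after the vertex are
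$$\gamma_W,\ y,\ \gamma_S,\ x,\ \gamma_E
\qquad\text{and}\qquad
\gamma_W,\ x,\ \gamma_N,\ y,\ \gamma_E.$$
Let $\Omega$ be the annulus between $\gamma_W$ and $\gamma_E$.

**Lemma 6.** *At every vertex,*
$$c_S-c_E\ge c_W-c_N>0,\qquad c_S-c_W\ge c_E-c_N>0.$$

*Proof.* The components of $\Omega\setminus(\gamma_S\cup\gamma_N)$ adjacent to $\gamma_W$ and to $\gamma_E$ contain no marked point. Their inner boundaries are homotopic to $\gamma_W$ and $\gamma_E$, and share no arc. Hence $c_S+c_N\ge c_W+c_E$, which gives both weak inequalities.

So the jump of $c$ across $\ell_x$, left value minus right value, is nonincreasing in time. By (2), it is multiplied by $\lambda^{-p}$ after each period. It is therefore everywhere positive or identically zero. In the second case it would vanish on all lines $\ell_x$, by equivariance. This would give $c_{F+v'}=c_F$, contrary to (2). The argument for $\ell_y$ is symmetric. ∎

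Each edge of the grid corresponds to a pair of pants, namely an annulus with one marked point. An arc of $\Lambda$ in it either *spans* the annulus or is a *U-turn*, which leaves one boundary, goes around the marked point and returns. U-turns from the two boundaries cannot coexist. So they form a single band, of positive measure, based on the boundary of larger measure.

By Lemma 6, every arc of $\Lambda\cap\Omega$ is of one of three kinds:

* a U-turn around $x$, based on $\gamma_W$ and missing $\gamma_N$;
* a U-turn around $y$, based on $\gamma_E$ and missing $\gamma_N$;
* a spanning arc, crossing $\gamma_N$ once.

**Lemma 7.** *At every vertex, $i(\gamma_S,\gamma_N)=2$.*

*Proof.* For an edge $e\subset\ell_x$, let $K_e$ be the set of U-turns in its pair of pants, ordered outward from $x$. Let $e^-$ and $e^+$ be the edges before and after a vertex.

In the pants of $e^-$, take an arc $\alpha$ from $x$ to $\gamma_E$ that crosses each U-turn once and meets no other arc of $\Lambda$. It forms no bigon with $\Lambda$, since the lifts of the pants to $\mathbb H^2$ are convex. So it crosses the band $K_{e^+}$ completely whenever it enters it. These passages are alternately outward and inward, beginning and ending with an outward one.

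Each passage embeds $K_{e^+}$ as an interval in $K_{e^-}$, sending each arc to one of its subarcs. The embedding preserves measure. It preserves order for an outward passage and reverses order for an inward one.

If there is only one passage, we can join $x$ to $\gamma_W$ inside the innermost U-turn of $K_{e^+}$ by an arc $\beta$ meeting $\alpha$ only at $x$. The curves $\gamma_N$ and $\gamma_S$ are isotopic to the inner boundaries of neighbourhoods of $\gamma_W\cup\beta$ and $\gamma_E\cup\alpha$. They then have intersection number $2$.

Suppose instead that some vertex has an inward passage. Compose embeddings over one period of $\ell_x$, using this inward passage once and outward passages at the other vertices. Precompose with the bijection $K_e\to K_{e+v}$ induced by $v$. We get an order-reversing injection $K_e\to K_e$. In the measure coordinate it is affine with slope $-\lambda^{-p}$, so it fixes an interior coordinate value. That value represents either one arc or the two arcs bounding a gap.

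Lift the successive overlapping bands to $\mathbb H^2$. Some lift of the homeomorphism $v$ then either preserves a leaf and exchanges its sides, or exchanges two leaves. In both cases it exchanges two disjoint open arcs of the circle at infinity. Since it preserves orientation, it has no fixed point on that circle.

By Brouwer's theorem, the corresponding lift of $T^q\hat\phi^{-p}$ has a fixed point in $\mathbb H^2$. This gives a primitive orbit of rotation number $r$ outside $P$, contradicting Lemma 4. ∎

### Normal form at a vertex

Choose coordinates $(u,\theta)\in[-2,2]\times\mathbb R/\mathbb Z$ on $\Omega$ as follows. The curve $\gamma_N$ is $\{u=0\}$, and the spanning arcs are horizontal. The points $x$ and $y$ lie on $u=-1$ and $u=1$, at different heights. Horizontal arcs $\beta_x,\beta_y$, disjoint from $\Lambda$, join them to $\gamma_W,\gamma_E$. The U-turns run in thin bands around these arcs.

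The curves that meet $\gamma_N$ twice and separate $\gamma_W,y$ from $x,\gamma_E$ form one orbit under the twist about $\gamma_N$. So Lemma 7 gives the following description.

There is a simple closed polygon $C$ made of two straight segments from $x$ to $y$, whose vertical displacements differ by $1$. Push its two corners slightly outward, within the innermost U-turns, to obtain a curve $C'$. Then $\gamma_S$ is isotopic to $C'$.

The curve $C'$ crosses each U-turn twice. Its vertical direction can reverse only as it goes around $x$ or $y$. Thus it forms no bigon with $\Lambda$, and it is leafwise isotopic to $\gamma_S$.

### Transition maps

Lift $\gamma_F$ to $\mathbb R^2$, collapse the gaps of $\Lambda$, and parametrize upward by transverse measure. This gives a line $\mathbb L_F$ on which $V$ acts by translation by $c_F$.

An element $w=(m,n)\in\Gamma$, followed by leafwise isotopy, gives a bijection $w_*:\gamma_F\cap\Lambda\to\gamma_{F+w}\cap\Lambda$. A lift $\tilde w$ likewise gives an increasing affine map $\mathbb L_F\to\mathbb L_{F+w}$ of slope $\lambda^{-n}$. These maps define an action of $\pi_1M$.

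We define two kinds of *transitions*.

* At an edge, make the spanning arcs of its pants horizontal, and project the boundary of larger measure onto the other boundary. The induced map of lines is constant on the intervals occupied by the U-turns and has slope $1$ elsewhere.
* At a vertex, project $C'$ horizontally onto $\gamma_N$. The induced map $\mathbb L_S\to\mathbb L_N$ is constant on the intervals occupied by the U-turns of $\Omega$ and has slope $\pm1$ elsewhere.

Transitions are continuous and piecewise affine. They are determined by following leaves, so they commute with the action of $\pi_1M$. Also,

$(*)$ *the transition $S\to N$ agrees with the composite $S\to W\to N$ wherever that composite is not locally constant, and likewise with $E$ in place of $W$.*

Indeed, the two arcs followed by the composite are subarcs of one spanning arc of $\Omega$.

Let $w=(m,n)$ be primitive, with $n>0$ and $r<m/n<r'$. A line of direction $w$ crosses each $\ell_x$ from left to right and each $\ell_y$ from right to left. By Lemma 6, it crosses edges in the direction of their transitions. If it meets a vertex, it passes from $S$ to $N$.

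**Lemma 8.** *There are a line $\ell$ of direction $w$ and points $z_F\in\gamma_F\cap\Lambda$, one for each face met by $\ell$, such that $z_{F+w}=w_*z_F$. Consecutive points lie on a common spanning arc of the corresponding pants or annulus $\Omega$.*

*Proof.* Fix a lift $\tilde w$. For a line $\ell$ of direction $w$ and a face $F$ that it meets, compose the transitions from $F$ to $F+w$ and then apply $\tilde w^{-1}$. This gives a map
$$G_{\ell,F}:\mathbb L_F\to\mathbb L_F$$
that commutes with $V$ and has slopes in $\{0,\pm\lambda^n\}$.

Suppose none of these maps has a fixed point. Then each $G_{\ell,F}-\mathrm{id}$ has constant sign. If $\ell$ misses the vertices, this sign is independent of $F$, because the maps for different faces are semiconjugate by nondecreasing transitions. The sign is also unchanged by small translations of $\ell$.

The lines of direction $w$ through vertices form a discrete set. By $(*)$, the map of such a line agrees somewhere with the map of a nearby line on its left, and somewhere with that of a nearby line on its right. Thus the sign is the same for all lines.

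However, (1) shows that $G_{\ell+(j,0),F+(j,0)}$ is conjugate, by an increasing map, to $V^{\pm knj}G_{\ell,F}$. Both signs therefore occur as $j\to\pm\infty$. This is a contradiction.

So some $G=G_{\ell,F}$ has a fixed point. The function $G-\mathrm{id}$ is periodic and piecewise affine, with no piece of slope zero. It therefore vanishes at an endpoint of an open interval $J$ on which $G$ has slope $\lambda^n$.

The points of $\Lambda$ over $J$ follow spanning arcs at every transition. So does their limit point over that endpoint, and this point returns to itself because $G$ is increasing on $J$. Its successive positions, extended periodically, are the required points. ∎

## 6. Proof of Theorem A

**Proposition 9.** *For any finite set of rationals in $(r,r')$, possibly empty, $\psi$ has primitive orbits with those rotation numbers that form a monotone family together with $X$ and $Y$.*

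*Proof.* For each rational, take the line and points given by Lemma 8, together with all their $\Gamma$-translates. Call each translate a *traveller*. Its points lie on a single leaf of $\Lambda$ in $\mathbb A$, and this leaf is invariant under the corresponding vector $w$.

Different travellers have different leaves. Indeed, the stabilizer of a leaf contains no nontrivial power of $T$, since $\Lambda$ has no closed leaf. So the stabilizer is cyclic, and it equals $\mathbb Zw$ by primitivity.

We shall construct a ruling and move each traveller within its leaf. The travellers and the stationary marked points are called *strands*. They never collide, and each has its own straight line in the $(s,t)$-plane.

**Step 1: moving the travellers.** At a generic time $t$, use the curves of the faces met by the horizontal line at height $t$, and an adapted abscissa $\sigma$. Place each traveller at its point $z_F$, where $F$ is the face containing its line at that time.

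Two operations preserve the weak order of the strands by $\sigma$. One is changing the adapted abscissa. The other is carrying the curves, travellers and abscissa by a leafwise isotopy. We use both freely.

The configuration changes at finitely many times per period. At each such time we insert the following moves. They are performed $T$-equivariantly, in annuli with disjoint interiors.

*At an edge.* Choose $\sigma$ to be monotone along the spanning arcs of the pants. Slide the travellers crossing the edge along their spanning arcs, keeping them on a common level. They pass the marked point once.

*At a vertex.* Replace $\gamma_S$ by $C'$. All travellers on this curve pass through the vertex, so they lie on spanning arcs of $\Omega$ and hence on $C\cap C'$. Proceed in three stages.

1. Move $C'$ onto $C$, carrying $\sigma$ along and keeping the travellers fixed. At the end, $x$ and $y$ join their common level.
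2. After a shear $(u,\theta)\mapsto(u,\theta+\mathrm{const}\cdot u)$, the polygon $C$ is a graph $u=g(\theta)$. Let $\sigma^\varepsilon$ equal $u$ on $\partial\Omega$, equal $\varepsilon u$ on $C$, and be affine in $u$ on each side of $C$. After normalizing the values of $\sigma$, pass to $\sigma^0$ through abscissae adapted to $C$. Then increase $\varepsilon$ from $0$ to $1$, ending with $\sigma^1=u$.
3. In the original coordinates, slide the travellers horizontally to $\gamma_N$ by multiplying their $u$-coordinates by a common factor decreasing to $0$.

During a vertex move, $x$ and $y$ exchange order once with each other and with each traveller. The difference between the abscissae of two travellers is zero at the start and end, and does not take both signs.

Assume that $t=0$ is generic. After one period, (F3) lets us carry the configuration leafwise to the image under $\hat\psi^{-1}$ of the initial one. Change the abscissa to $\sigma_0\circ\hat\psi$. Reparametrize this motion by $[0,1]$ and extend it equivariantly. We obtain a ruling and a closed braid.

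**Step 2: the order of the strands.** If the line of one strand is strictly to the left of the line of another, then its abscissa is no larger throughout the corresponding configuration or move. Two lines meet at most once, and Step 1 describes what happens when they do.

Let $\Delta(t)$ be the difference between the abscissae of two strands. If their rotation numbers differ, take the faster minus the slower. Then, for some $t_0$,
$$\Delta\le0\ \text{ on }(-\infty,t_0],\qquad
\Delta\ge0\ \text{ on }[t_0,\infty),$$
and $\Delta(t)\to\pm\infty$ as $t\to\pm\infty$.

If the rotation numbers agree, $\Delta$ is periodic and does not change sign. It is not identically zero. Otherwise an element of $\Gamma$ relating the two strands would be parallel to their primitive vector, and the strands would coincide.

**Step 3: removing ties.** Replace the abscissa $h(t)$ of every strand by
$$\bar h(t)=\frac1\varepsilon\int_{-\infty}^t e^{(u-t)/\varepsilon}h(u)\,du.$$
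This operation preserves equivariance and is uniformly small when $\varepsilon$ is small. For equal rotation numbers, $\bar\Delta$ never vanishes.

For different rotation numbers, the derivative of $e^{t/\varepsilon}\bar\Delta(t)$ has the sign of $\Delta(t)$. So $\bar\Delta$ is negative, then zero on a compact interval, then positive. After a second averaging it has exactly one zero.

Realize the twice-averaged abscissae by a small isotopy of the closed braid. Any two strands now have equal abscissa at most once.

**Step 4: identifying the braid.** By (F3), the leaf of a traveller contains a fixed point of its vector $w$. The motion from Step 1 and this fixed point define two sections of the mapping torus of the leaf, which is a line bundle over a circle. The two sections are therefore homotopic.

Perform these homotopies equivariantly. Since the leaves are distinct and miss $\hat P$, we get an isotopy of closed braids. It ends at the suspension of $X$, $Y$ and one primitive orbit for each chosen rational. Transporting the ruling along the braid isotopies shows that this family is monotone. ∎

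**Proof of Theorem A.** Suppose first that $R(\hat f)$ has at least two elements. Let $J\subset R(\hat f)$ be finite, with $|J|\ge2$. By Lemma 3, $f$ has a minimal pair with rotation numbers $\min J$ and $\max J$. By Proposition 9, (F3) and (F2), $f$ has a monotone family whose set of rotation numbers is $J$.

Consider the compact space
$$\prod_{q/p\in R(\hat f)}\operatorname{Fix}(\hat f^pT^{-q})/\langle T\rangle .$$
The coordinates indexed by $J$ determine a closed braid. Its type is locally constant, because primitivity and distinctness of the rotation numbers exclude collisions. So the points for which this braid is monotone form a nonempty closed set. Subfamilies of monotone families are monotone, so these sets have the finite intersection property. A point in their intersection gives the orbits $O_r$.

Now suppose $R(\hat f)=\{q/p\}$, and take a primitive orbit. Suppose its class is pseudo-Anosov. By (F1) and (F2), every periodic orbit of the pseudo-Anosov representative has rotation number $q/p$. Both classes $\pm(pm-qn)$ then lie in the cone of (F4). This is impossible, since a cone over a face of a norm ball contains no line. By Lemma 1, the orbit is monotone. If $R(\hat f)$ is empty there is nothing to prove. ∎

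## 7. Farey pairs

**Lemma 10.** *For each $k\neq0$ and each two Farey neighbours, there is exactly one type of monotone pair with those rotation numbers. When $|k|=1$, it is a simple pair.*

*Proof.* *Uniqueness.* Take a ruling that witnesses monotonicity. The two orbits project to simple closed curves in $\mathbb B$ that cross exactly once, because $\Gamma$ acts simply transitively on $\hat X\times\hat Y$. Translate $s$ and $t$ to put the crossing at the origin.

At each time, the lifted curves have the same order as the corresponding straight lines through $\mathbb Z^2$. Reparametrizing the abscissae therefore makes both curves straight.

Two monotone pairs thus give sections over the same two curves, in isomorphic oriented circle bundles. Identify the bundles and give them a principal circle action. After a fibrewise isotopy, the two pairs agree over the crossing, since the space of ordered pairs of distinct points of a circle is connected.

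They then differ by a map from the figure eight to $S^1$. This map extends over $\mathbb B$, whose 2-cell is attached along a commutator. The resulting fibrewise rotation identifies the two pairs.

*A model.* Name the fractions so that $p\ge p'$, and put $\delta=q'/p'-q/p=\pm1/(pp')$. Let
$$X=\Bigl\{\bigl(\tfrac1{2p}+\tfrac ip,\tfrac12\bigr)\Bigr\}_i,\qquad
Y=\Bigl\{\bigl(\tfrac\delta4+\tfrac j{p'},\tfrac34\bigr)\Bigr\}_j .$$
Take a bump function $\chi$ supported near $3/4$, with $\chi(3/4)=1$. Let $f_0$ be the map
$$(s,\theta)\mapsto\bigl(s+q/p+\delta\chi(\theta),\ \theta\bigr)$$
followed by $k$ twists, preserving $s$, in a thin annulus about $\gamma=\{s=\delta/3\}$. The formula $\sigma_t=s+t(q/p+\delta\chi(\theta))$, for $0\le t\le1$, defines a ruling in which all marked points have constant speed. Hence $X\cup Y$ is monotone.

*Simplicity.* Let $|k|=1$. First, any monotone orbit is simple. The level circles of $\sigma_t$ midway between consecutive points move by an isotopy in the complement of the orbit. At $t=1$ they are the preimages of those at $t=0$.

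In the model, take the horizontal loop $\theta=0$ and the vertical loops $s=i/p$. Each rectangle contains one point of $X$ and at most one of $Y$. Before twisting, the image of a vertical loop has the form $s=i/p+\delta\chi(\theta)$.

The region between this curve and $s=i/p$ contains no point of $X$. It contains a point of $Y$ exactly when
$$\delta/4+j/p'-i/p\in\delta\cdot(0,1)$$
for some integer $j$. Since $j/p'-i/p\in\delta\mathbb Z$, this happens only when $i/p=j/p'\in\mathbb Z$.

So exactly one loop $l$ has an exceptional image. That image is the loop $s=0$ plus a loop around $(\delta/4,3/4)$, and it is isotopic to $\gamma$. The twist changes none of these isotopy classes. It sends the horizontal loop to itself twisted along $\gamma\simeq f_0(l)$. Thus $X\cup Y$ is a simple pair. ∎

**Proof of Corollary B.** Combine Theorem A, Lemma 10 and its proof, and (F1). ∎

**Proof of Theorem C.** A minimal pair is monotone by Proposition 9. By Lemmas 3 and 10, the unique monotone type is therefore minimal and has the least dilatation among pairs with the given rotation numbers. Any pair with that same dilatation is minimal, hence monotone. By (F2) and Lemma 4, it remains only to compute this dilatation $\lambda$.

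We use Section 5 with $d=1$. Then $W=S+v$, $E=S+v'$ and $N=S+v+v'$. Put $a=\lambda^p$ and $b=\lambda^{p'}$, and normalize the measure so that
$$c_N=1,\qquad c_W=b,\qquad c_E=a,\qquad c_S=ab.$$
The two U-turn bands in $\Omega$ have measures $(b-1)/2$ and $(a-1)/2$.

Rescale $\mathbb L_S$ to have period $1$. Choose its origin and lifts $\tilde x,\tilde y$ so that the lifted arcs $\beta_x,\beta_y$ cross it at $0$ and at $\eta\in(0,1)$. Choose lifts $\tilde v,\tilde v'$ fixing $\tilde x,\tilde y$ respectively, and use them to identify $\mathbb L_W,\mathbb L_E$ with $\mathbb L_S$. The transitions $S\to W$ and $S\to E$ become degree-one maps $A$ and $B$. Modulo $1$:

* $A$ is constant on an interval of length $1-1/a$ centred at $\eta$, and has slope $a$ elsewhere;
* $B$ is constant on an interval of length $1-1/b$ centred at $0$, and has slope $b$ elsewhere.

The arc $\beta_x$ misses $\Lambda$. It meets $\gamma_S$ and $\gamma_W$ at the centres of the U-turn bands around $x$ based on those curves, and $\tilde v$ identifies these centres. Hence $A(0)=0$, and $0$ is not interior to a constant interval of $A$. Similarly $B(\eta)=\eta$, and $\eta$ is not interior to a constant interval of $B$. Therefore
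$$A(\eta)=a\eta-\frac{a-1}2,\qquad B(0)=(1-b)\eta+\frac{b-1}2.$$

By (1), the identifications of $\mathbb L_N$ with $\mathbb L_S$ given by $\tilde v\tilde v'$ and by $\tilde v'\tilde v$ differ by $\pm k$. So the signed measure of the spanning arcs between the lifts of $\beta_x$ and $\beta_y$ is $\tau=A(\eta)-B(0)\pm k$. Equivalently,
$$2\tau-1=(a+b-1)(2\eta-1)\pm2k.\tag{3}$$

Each side of $C$ crosses each of the two U-turn bands once, and crosses the spanning arcs monotonically. Measuring the two sides gives
$$ab\,\eta=\frac{a+b-2}2+|\tau|,\qquad
ab(1-\eta)=\frac{a+b-2}2+|1-\tau|.$$
Adding these, we get $|\tau|+|1-\tau|=1+(a-1)(b-1)>1$, so $\tau\notin[0,1]$. Let $\epsilon$ be the sign of $2\tau-1$. The sum and difference of the two equations become
$$2\tau-1=\epsilon\bigl(1+(a-1)(b-1)\bigr),\qquad 2\eta-1=\frac{\epsilon}{ab}.$$
Substituting in (3) yields
$$2|k|=1+(a-1)(b-1)-\frac{a+b-1}{ab}
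=(1-a^{-1})(1-b^{-1})(1+ab).$$
The right-hand side increases strictly from $0$ to $\infty$ as $\lambda$ runs over $(1,\infty)$. Hence $\lambda=\lambda_*$. ∎
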